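\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\mc}{mc}

\begin{document}

\title{Large monochromatic components in Gallai colourings of non-complete graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every edge-colouring without rainbow triangles of an $n$-vertex
graph with independence number $\alpha$ has a monochromatic component on at
least $(4/5-o(1))\,n\log\alpha/\alpha^2$ vertices. This is best possible up to
a factor of $5+o(1)$, and settles the order of magnitude in a problem of
Gy\'arf\'as and S\'ark\"ozy. For $\alpha=2$ we show that the exact answer is
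$\lfloor n/3\rfloor+1$.
\end{abstract}

\maketitle

\section{Introduction}

An edge-colouring of a graph, with any number of colours, is a \emph{Gallai
colouring} if no triangle receives three distinct colours. These colourings go
back to Gallai's work on comparability graphs~\cite{gallai}; see
also~\cite{gyarfas-simonyi}. Given positive integers $n$ and $\alpha$, let
$\mc(n,\alpha)$ be the largest integer $m$ such that every Gallai colouring of
every $n$-vertex graph $G$ with independence number $\alpha(G)\le\alpha$ has a
monochromatic component with at least $m$ vertices. A single vertex counts as a
monochromatic connected subgraph. Put
\[
f(\alpha):=\inf_{n\ge1}\frac{\mc(n,\alpha)}{n}.
\]

Every Gallai-coloured complete graph has a monochromatic spanning tree, so
$f(1)=1$. Gy\'arf\'as and S\'ark\"ozy~\cite{gyarfas-sarkozy} extended Gallai
colourings to non-complete graphs and posed the problem of determining
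$f(\alpha)$; see also the survey of Gy\'arf\'as~\cite{survey}. They proved that
\begin{equation}\label{eq:known}
\frac{1}{\alpha^2+\alpha-1}\le f(\alpha)\le\frac{C\log\alpha}{\alpha^2}
\end{equation}
for an absolute constant $C$ and all $\alpha\ge2$. The upper bound comes from
Kim's lower bound~\cite{kim} on the Ramsey number $R(3,k)$. In the first open
case, their bounds are $1/5\le f(2)\le3/8$.

Later work turned to covers and partitions. Gy\'arf\'as, Simonyi, and
T\'oth~\cite{gst} proved that the vertices of a Gallai-coloured graph $G$ can be
covered by a number of monochromatic components depending only on $\alpha(G)$,
and that five suffice when $\alpha(G)=2$. Fujita, Furuya, Gy\'arf\'as, and
T\'oth~\cite{ffgt} obtained an analogue for partitions. These results recover
$f(2)\ge1/5$, but to our knowledge the lower bound in~\eqref{eq:known} has not
been improved for any $\alpha\ge2$.

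The logarithmic gap in~\eqref{eq:known} has a familiar source. A graph has a
Gallai colouring in which all monochromatic components have at most two
vertices if and only if it is triangle-free. Closing the gap from below
therefore amounts to extending the bound $R(3,k)=O(k^2/\log k)$ of Ajtai,
Koml\'os, and Szemer\'edi~\cite{aks} to Gallai colourings with components of
arbitrary size. Our main result does this. All logarithms are natural.

\begin{theorem}\label{thm:main}
For all integers $n\ge1$ and $\alpha\ge2$,
\[
\frac45\cdot\frac{\log\alpha-6/5}{\alpha^2}\,n\le\mc(n,\alpha)
\le2\left\lceil\frac{n}{R(3,\alpha+1)-1}\right\rceil.
\]
Consequently, as $\alpha\to\infty$,
\[
\left(\frac45-o(1)\right)\frac{\log\alpha}{\alpha^2}\le f(\alpha)
\le\bigl(4+o(1)\bigr)\frac{\log\alpha}{\alpha^2}.
\]
\end{theorem}

We do not determine the leading constant. By the upper bound on
$\mc(n,\alpha)$, replacing $4/5$ by a constant larger than $2$ would improve the
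constant in Shearer's bound $R(3,k)\le(1+o(1))k^2/\log k$~\cite{shearer}. For
independence number two, however, we solve the problem exactly.

\begin{theorem}\label{thm:two}
For every integer $n\ge1$, we have $\mc(n,2)=\lfloor n/3\rfloor+1$. In
particular, $f(2)=1/3$.
\end{theorem}

The proofs combine to improve the lower bound in~\eqref{eq:known} for every
$\alpha\ge2$.

\begin{corollary}\label{cor:small}
For every integer $\alpha\ge2$, we have $f(\alpha)\ge8/(5\alpha^2+5\alpha-6)$.
\end{corollary}

Finally, the order of magnitude in Theorem~\ref{thm:main} is already attained by
very simple trees. A \emph{double star} is a tree with at most two vertices of
degree greater than one.

\begin{theorem}\label{thm:stars}
Let $\alpha\ge2$, and let $G$ be an $n$-vertex graph with $\alpha(G)\le\alpha$.
Every Gallai colouring of $G$ has a monochromatic double star on at least
$\frac23(\log\alpha-1)n/\alpha^2$ vertices, and a monochromatic star on at least
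half this number of vertices.
\end{theorem}

\section{Upper-bound constructions}\label{sec:upper}

We begin with the upper bound in Theorem~\ref{thm:main}. The construction is due
to Gy\'arf\'as and S\'ark\"ozy~\cite{gyarfas-sarkozy}, and we repeat it to keep
track of the constant.

\begin{lemma}\label{lem:blowup}
For all integers $n\ge1$ and $\alpha\ge2$, we have
$\mc(n,\alpha)\le2\lceil n/N\rceil$, where $N=R(3,\alpha+1)-1$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be a triangle-free graph on $\{1,\dots,N\}$ with
$\alpha(\Gamma)\le\alpha$. Split $n$ vertices into sets $V_1,\dots,V_N$, possibly
empty, each of size at most $\lceil n/N\rceil$. Form $G$ by making each $V_i$ a
clique in a colour of its own and, for each $ij\in E(\Gamma)$, joining $V_i$
completely to $V_j$ in a further colour of its own.

An independent set of $G$ meets each $V_i$ at most once and projects to an
independent set of $\Gamma$, so $\alpha(G)\le\alpha$. Since $\Gamma$ is
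triangle-free, every triangle of $G$ meets at most two of the sets, and hence has
two edges of the same colour. Each colour appears on at most $2\lceil n/N\rceil$
vertices.
\end{proof}

Hefty, Horn, King, and Pfender~\cite{hhkp} proved that
$R(3,k)\ge(1/2+o(1))k^2/\log k$. Taking $n=N$ in Lemma~\ref{lem:blowup}, we obtain
$f(\alpha)\le2/N\le(4+o(1))\log\alpha/\alpha^2$.

For $\alpha=2$ this construction gives only $f(2)\le2/5$. To do better, we take
the circulant digraph of Behzad, Chartrand, and Wall~\cite{bcw}, which has no
cyclic triangle, and colour each edge by its tail.

\begin{lemma}\label{lem:circulant}
For every integer $n\ge1$, we have $\mc(n,2)\le\lfloor n/3\rfloor+1$.
\end{lemma}

\begin{proof}
Put $k=\lfloor n/3\rfloor$. As $n\le3k+2$ and we may delete vertices, it is enough
to give an example on $3k+2$ vertices. Let $G$ have vertex set
$\mathbb Z_{3k+2}$. For every vertex $i$ and every $j\in\{1,\dots,k\}$, join $i$
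to $i+j$ by an edge of colour~$i$. No edge is listed twice, and each colour class
is a star on $k+1$ vertices.

Three distinct vertices cut the cycle $\mathbb Z_{3k+2}$ into three arcs whose
lengths sum to $3k+2$. The ends of an arc of length $\ell$ are adjacent exactly
when $\ell\le k$ or $\ell\ge2k+2$. Some arc has length at most $k$, so
$\alpha(G)\le2$. Also, some arc has length at least $k+1$. If the three vertices
form a triangle, then this arc has length at least $2k+2$, so the vertices are
$i$, $i+a$, and $i+b$ for some $i$ and some $0<a<b\le k$. Both edges of the
triangle at $i$ then have colour~$i$. Thus the colouring is a Gallai colouring.
\end{proof}

\section{Finding a large monochromatic component}

The lower bounds in our three theorems will follow from the next two lemmas.

\begin{lemma}\label{lem:two}
Let $m$ be a positive integer, and let $G$ be a Gallai-coloured $n$-vertex graph
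with $\alpha(G)\le2$. If every monochromatic component has at most $m$ vertices,
then $n\le3m-1$.
\end{lemma}

\begin{lemma}\label{lem:general}
Let $m,\alpha\ge2$ be integers, and let $G$ be a Gallai-coloured $n$-vertex graph
with $\alpha(G)\le\alpha$.
\begin{enumerate}[(i)]
\item\label{gen:comp} If every monochromatic component has at most $m$ vertices,
then
\[
n\left(\log\alpha-\frac65\right)\le\frac{5m-6}{4}\,\alpha^2.
\]
\item\label{gen:star} If every monochromatic double star has at most $m$
vertices, then
\[
n(\log\alpha-1)\le\frac{3m-4}{2}\,\alpha^2.
\]
\end{enumerate}
\end{lemma}

Indeed, Lemma~\ref{lem:two} gives
$\mc(n,2)\ge\lceil(n+1)/3\rceil=\lfloor n/3\rfloor+1$, which together with
Lemma~\ref{lem:circulant} proves Theorem~\ref{thm:two}. If $G$ has no edges, then
$n\le\alpha$, and a single vertex meets the lower bounds in
Theorems~\ref{thm:main} and~\ref{thm:stars}. Otherwise, we apply
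Lemma~\ref{lem:general} with $m$ equal to the order of a largest monochromatic
component or double star, respectively. The statement about stars follows
because a double star is the union of two stars. Corollary~\ref{cor:small} is
proved at the end of the section.

We write $e(G)$ and $t(G)$ for the numbers of edges and triangles of $G$. For a
vertex $v$, let $N(v)$ be its neighbourhood, and put $N[v]:=N(v)\cup\{v\}$ and
$d(v):=|N(v)|$. Let $N_c(v)$ be the set of vertices joined to $v$ in colour $c$,
and let $t(v)$ be the number of triangles containing $v$. Thus $G[N(v)]$ has
$t(v)$ edges, and $\sum_v t(v)=3t(G)$.

\subsection{Overview of the proof}

The colouring enters the argument in only two ways. If all monochromatic
components have at most $m$ vertices, then so do all cliques
(Fact~\ref{fact:clique}), and the number of triangles is at most $(m-2)/2$ times
the number of edges (Proposition~\ref{prop:triangles}). A single edge may lie in
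arbitrarily many triangles, so the second statement is only a bound on average.
However, it is tight for the colouring in Lemma~\ref{lem:circulant}, and it holds
in every induced subgraph.

When $\alpha(G)\le2$, the non-neighbours of each vertex form a clique. A
counterexample on $3m$ vertices therefore has minimum degree at least $2m-1$.
The number of triangles is determined by the degrees, and it turns out to exceed
what Proposition~\ref{prop:triangles} allows.

For general $\alpha$, we play two kinds of independent sets against each other.
A typical neighbourhood is sparse and has no large clique, so it contains a large
independent set. This bounds the average degree $d$ of $G$ by $5m\alpha/4$
(Proposition~\ref{prop:degree}). On the other hand, since the triangle bound is
hereditary, Shearer's induction applies and gives an independent set of size
about $(n/d)\log(d/m)$ when $d/m$ is large (Proposition~\ref{prop:shearer}).
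Substituting the first bound into the second proves Lemma~\ref{lem:general}.

\subsection{Cliques and triangles}

We first recall the reason why $f(1)=1$.

\begin{fact}\label{fact:clique}
In a Gallai-coloured graph, the vertices of every clique lie in a single
monochromatic component.
\end{fact}

\begin{proof}
It is enough to consider a complete graph with at least two vertices. Let $C$ be
a largest monochromatic component, say of colour $c$, and suppose that some vertex
$v$ lies outside $C$. No edge from $v$ to $C$ has colour $c$. Hence, for each edge
$xy$ of $C$, the edges $vx$ and $vy$ have the same colour. As $C$ is connected,
all edges from $v$ to $C$ have the same colour, which gives a larger
monochromatic component, a contradiction.
\end{proof}

The following count underlies all our lower bounds. Its hypothesis holds, in
particular, when every monochromatic component has at most $m$ vertices.

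\begin{proposition}\label{prop:triangles}
Let $m\ge2$, and let $G$ be a Gallai-coloured graph in which every monochromatic
double star has at most $m$ vertices. Then every induced subgraph $F$ of $G$
satisfies
\[
t(F)\le\frac{m-2}{2}\,e(F).
\]
\end{proposition}

\begin{proof}
The hypothesis passes to induced subgraphs, so we may assume that $F=G$. For an
edge $uv$ of colour $c$, put $S(uv):=N_c(u)\cup N_c(v)$. This set contains $u$ and
$v$ and is the vertex set of a double star of colour $c$, so $|S(uv)|\le m$.
Consequently, there are at most $(m-2)e(G)$ pairs $(uv,w)$ with $uv\in E(G)$ and
$w\in S(uv)\setminus\{u,v\}$.

Every triangle has two edges of the same colour, say $uv$ and $uw$, and so gives
the two pairs $(uv,w)$ and $(uw,v)$. Distinct triangles give distinct pairs.
Therefore $2t(G)\le(m-2)e(G)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:two}}

Fact~\ref{fact:clique} and Proposition~\ref{prop:triangles} are all that we need
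for independence number two.

\begin{proof}
If $m=1$, then $G$ has no edges and $n\le2$. So let $m\ge2$, and suppose that
$n\ge3m$. By deleting vertices, we may assume that $n=3m$. Since $\alpha(G)\le2$,
the set $V(G)\setminus N[v]$ is a clique for every vertex $v$. By
Fact~\ref{fact:clique} it has at most $m$ vertices, so
\begin{equation}\label{eq:mindeg}
d(v)\ge2m-1\qquad\text{for every }v\in V(G).
\end{equation}

We now count triples as in Goodman~\cite{goodman}. The sum
$\sum_v d(v)(n-1-d(v))$ counts every triple of vertices spanning exactly one or
two edges twice, and counts no other triple. No triple is independent, so
\[
\binom n3=t(G)+\frac12\sum_v d(v)\bigl(n-1-d(v)\bigr).
\]
Proposition~\ref{prop:triangles} gives $t(G)\le\frac{m-2}{4}\sum_v d(v)$. Using
$n=3m$, we obtain
\[
\binom n3\le\frac14\sum_v d(v)\bigl(7m-4-2d(v)\bigr).
\]
The function $x\mapsto x(7m-4-2x)$ is decreasing for $x\ge(7m-4)/4$, and
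$2m-1\ge(7m-4)/4$. By~\eqref{eq:mindeg}, each term of the last sum is therefore at
most $(2m-1)(3m-2)$. Dividing by $n$ yields
\[
\frac{(3m-1)(3m-2)}{6}\le\frac{(2m-1)(3m-2)}{4}.
\]
This says that $6m-2\le6m-3$, a contradiction.
\end{proof}

\subsection{Independent sets in neighbourhoods}

To bound the average degree, we use Fajtlowicz's inequality
$\alpha(F)\ge2|V(F)|/(\Delta(F)+\omega(F)+1)$~\cite{fajtlowicz} with the maximum
degree replaced by the average degree. We claim no novelty for this form. Stronger
degree-sequence versions are discussed by Kelly and Postle~\cite{kelly-postle},
and we understand that one has been proved by Abiad, Kumar, and Pragada by means
of a Motzkin--Straus-type inequality. For completeness we give a short proof. It
combines an argument of Molloy and Reed~\cite[Chapter~21]{molloy-reed} with
quadratic optimisation in the manner of Motzkin and Straus~\cite{motzkin-straus}.

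\begin{proposition}\label{prop:fajtlowicz}
Let $F$ be a graph on $h$ vertices in which every clique has at most $\omega$
vertices. Then
\[
2h^2\le\alpha(F)\bigl((\omega+1)h+2e(F)\bigr).
\]
\end{proposition}

\begin{proof}
We may assume that $h\ge1$. Let $B$ be the matrix obtained from the adjacency
matrix of $F$ by setting every diagonal entry equal to $\omega+1$. Let $x$ minimise
$x^{\mathsf T}Bx$ over all non-negative vectors whose entries sum to $1$. Let $\mu$
be the minimum value, and let $W$ be the support of $x$. Moving a small amount of
weight between two vertices of $W$, in either direction, cannot decrease the
value. Hence $(Bx)_v$ is the same for all $v\in W$, and so
\begin{equation}\label{eq:kkt}
(Bx)_v=\mu\qquad\text{for every }v\in W.
\end{equation}

Choose a maximum independent set $I$ of $F[W]$ uniformly at random, and put
$p_v:=\mathbb P(v\in I)$ for $v\in V(F)$. We claim that
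\begin{equation}\label{eq:mr}
(Bp)_v=\mathbb E\bigl[(\omega+1)\mathbf 1_{v\in I}+|I\cap N(v)|\bigr]\ge2
\qquad\text{for every }v\in W.
\end{equation}
To see this, condition on $J=I\setminus N[v]$, and let $U$ be the set of vertices
of $N[v]\cap W$ with no neighbour in $J$. Then $v\in U$, and $I\cap N[v]$ is a
uniformly random maximum independent set of $F[U]$. If $U$ is a clique, then this
set is a uniformly random vertex of $U$, and the conditional expectation equals
$1+\omega/|U|\ge2$. Otherwise the set has at least two vertices. It then avoids
$v$, which is adjacent to the rest of $U$, so $|I\cap N(v)|\ge2$. This
proves~\eqref{eq:mr}.

Both $x$ and $p$ vanish outside $W$, so~\eqref{eq:kkt} and~\eqref{eq:mr} give
\[
2\le x^{\mathsf T}Bp=p^{\mathsf T}Bx=\mu\sum_v p_v=\mu\,\alpha(F[W])
\le\mu\,\alpha(F).
\]
Finally, the vector with all entries equal to $1/h$ shows that
$\mu\le((\omega+1)h+2e(F))/h^2$.
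\end{proof}

Summing over all neighbourhoods gives the degree bounds that we need.

\begin{proposition}\label{prop:degree}
Let $m\ge2$, and let $G$ be a Gallai-coloured graph with average degree $d$ and
$\alpha(G)\le\alpha$.
\begin{enumerate}[(i)]
\item\label{deg:comp} If every monochromatic component has at most $m$ vertices,
then $d\le(5m-6)\alpha/4$.
\item\label{deg:star} If every monochromatic double star has at most $m$ vertices,
then $d\le(3m-4)\alpha/2$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $e(G)>0$. By the Cauchy--Schwarz inequality and
Proposition~\ref{prop:triangles}, in both cases we have
\begin{equation}\label{eq:sums}
\sum_v d(v)^2\ge2d\,e(G)
\qquad\text{and}\qquad
\sum_v 2t(v)=6t(G)\le3(m-2)e(G).
\end{equation}

For item~\ref{deg:comp}, Fact~\ref{fact:clique} shows that every clique in
$G[N(v)]$ has at most $m-1$ vertices. Applying Proposition~\ref{prop:fajtlowicz}
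to this graph, we get
\[
2d(v)^2\le\alpha\bigl(m\,d(v)+2t(v)\bigr).
\]
Summing over $v$ and using~\eqref{eq:sums} gives
$4d\,e(G)\le\alpha\bigl(2m+3(m-2)\bigr)e(G)$, as required.

For item~\ref{deg:star}, we use Tur\'an's theorem instead, in the form
$h^2\le\alpha(F)(h+2e(F))$ for every $h$-vertex graph $F$. It gives
$d(v)^2\le\alpha(d(v)+2t(v))$, and summing over $v$ yields
$2d\,e(G)\le\alpha\bigl(2+3(m-2)\bigr)e(G)$.
\end{proof}

\subsection{Independent sets in the whole graph}

For $x\ge0$, define Shearer's function
\[
s(x):=\int_0^1\frac{1-y}{1-y+xy}\,dy.
\]

\begin{fact}\label{fact:s}
The function $s$ is positive, decreasing and convex on $[0,\infty)$, and
$s(0)=1$. For every $x>0$,
\[
(x+1)s(x)=1+x(1-x)s'(x)
\qquad\text{and}\qquad
s(x)\ge\frac{\log x-1}{x}.
\]
\end{fact}

\begin{proof}
The first sentence holds for the integrand at each fixed $y\in(0,1)$. The function
$s$ is smooth on $(0,\infty)$, and integration gives
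\begin{equation}\label{eq:closed}
(x-1)^2s(x)=x\log x-x+1.
\end{equation}
Differentiating~\eqref{eq:closed} and multiplying by $x$, we find that
\[
x(x-1)^2s'(x)+2x(x-1)s(x)=x\log x=(x-1)^2s(x)+x-1.
\]
Division by $x-1$ proves the identity for $x\ne1$, and the case $x=1$ follows by
continuity. The inequality is trivial when $\log x\le1$. Otherwise it follows
from~\eqref{eq:closed}, since then $(x-1)^2\le x^2$.
\end{proof}

The next proposition is Shearer's theorem~\cite{shearer} when $b=1$, and its proof
is his induction with a term added for triangles. Li, Rousseau, and
Zang~\cite{lrz} obtained bounds of this kind when each neighbourhood is sparse. We
need a version that assumes only a global count.

\begin{proposition}\label{prop:shearer}
Let $b\ge1$, and let $G$ be a graph with $n\ge1$ vertices and average degree $d$.
If $3t(F)\le(b-1)e(F)$ for every induced subgraph $F$ of $G$, then
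\[
\alpha(G)\ge\frac nb\,s\!\left(\frac db\right).
\]
\end{proposition}

\begin{proof}
Put $\phi(z):=s(z/b)/b$. We show that $\alpha(G)\ge n\phi(d)$ by induction on $n$.
If $d=0$, which includes the case $n=1$, then $\alpha(G)=n\ge n\phi(0)$. So assume
that $d>0$. With $x=d/b$, Fact~\ref{fact:s} gives
\begin{equation}\label{eq:ode}
(d+1)\phi(d)=\left(x+\frac1b\right)s(x)\le(x+1)s(x)=1+d(b-d)\phi'(d).
\end{equation}

For a vertex $v$, let $G_v:=G-N[v]$. This graph has $n_v$ vertices and $e_v$
edges, where
\[
n_v=n-1-d(v)
\qquad\text{and}\qquad
e_v=e(G)-\sum_{u\in N(v)}d(u)+t(v).
\]
If $n_v>0$, then the induction hypothesis and the convexity of $\phi$ give
\[
\alpha(G_v)\ge n_v\,\phi(2e_v/n_v)\ge n_v\phi(d)+(2e_v-dn_v)\phi'(d).
\]
The inequality between the outer terms also holds if $n_v=0$.

Now choose $v$ uniformly at random. Then $\mathbb E[n_v]=n-1-d$. Since
$6t(G)\le(b-1)nd$, we also have
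\[
\mathbb E[2e_v]=nd-\frac2n\sum_u d(u)^2+\frac{6t(G)}{n}\le nd-2d^2+(b-1)d.
\]
Hence $\mathbb E[2e_v-dn_v]\le d(b-d)$. As $\alpha(G)\ge1+\alpha(G_v)$ for every
$v$ and $\phi'(d)\le0$, it follows that
\[
\alpha(G)\ge1+(n-1-d)\phi(d)+d(b-d)\phi'(d).
\]
By~\eqref{eq:ode}, the right-hand side is at least $n\phi(d)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:general}}

We now combine the two kinds of independent sets.

\begin{proof}
Let $d$ be the average degree of $G$, and put $b:=(3m-4)/2$, so that $b\ge1$.
Under either hypothesis, Proposition~\ref{prop:triangles} shows that every induced
subgraph $F$ of $G$ satisfies
\[
3t(F)\le\frac{3(m-2)}{2}\,e(F)=(b-1)e(F).
\]
Suppose that $d\le a\alpha$ for some $a>0$. By Proposition~\ref{prop:shearer} and
Fact~\ref{fact:s},
\begin{equation}\label{eq:final}
\alpha\ge\frac nb\,s\!\left(\frac db\right)
\ge\frac nb\,s\!\left(\frac{a\alpha}{b}\right)
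\ge\frac{n}{a\alpha}\left(\log\frac{a\alpha}{b}-1\right).
\end{equation}

For item~\ref{gen:comp}, Proposition~\ref{prop:degree}~\ref{deg:comp} allows us to
take $a=(5m-6)/4$. Then
\[
\frac ab=\frac{5m-6}{6m-8}\ge\frac56.
\]
Since $1+\log(6/5)<6/5$, inequality~\eqref{eq:final} gives
$a\alpha^2\ge n(\log\alpha-6/5)$.

For item~\ref{gen:star}, Proposition~\ref{prop:degree}~\ref{deg:star} allows us to
take $a=b$, and~\eqref{eq:final} gives $b\alpha^2\ge n(\log\alpha-1)$.
\end{proof}

It remains to deduce the bound that is valid for every $\alpha\ge2$.

\begin{proof}[Proof of Corollary~\ref{cor:small}]
Put $q(\alpha):=(5\alpha^2+5\alpha-6)/8$. Let $G$ be a Gallai-coloured $n$-vertex
graph with $\alpha(G)\le\alpha$ in which every monochromatic component has at most
$m$ vertices. We show that $n\le q(\alpha)m$ by induction on $\alpha$. Since
$q(2)=3$, the case $\alpha=2$ follows from Lemma~\ref{lem:two}.

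Let $\alpha\ge3$. If $G$ has no edges, then $n\le\alpha\le q(\alpha)$. Otherwise
$m\ge2$, and Proposition~\ref{prop:degree}~\ref{deg:comp} provides a vertex $v$
with
\[
|N[v]|\le1+\frac{(5m-6)\alpha}{4}\le\frac{5m\alpha}{4}.
\]
The graph $G-N[v]$ has independence number at most $\alpha-1$, so by induction it
has at most $q(\alpha-1)m$ vertices. As $q(\alpha-1)+5\alpha/4=q(\alpha)$, the
result follows.
\end{proof}

\end{document}
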